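\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\d{{\rm d}}
\def\e{{\rm e}}
\def\iu{{\rm i}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Gyratonic \emph{pp}-waves and the classification\\ of their impulsive limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the impulsive limits of four-dimensional vacuum gyratonic \emph{pp}-waves, assuming no symmetry and no particular profiles. The force exerted by such a wave, integrated over retarded time, defines a holomorphic function $F$. A sequence of ever shorter pulses stays uniformly free of caustics if and only if, in a frame adapted to one light ray, $F$ is uniformly square integrable in retarded time. In this case the geodesics cross the wave and a subsequence of the metrics converges. The limits are exactly the Penrose impulses with a null dust density $\sum_j|G_j'|^2/4\pi$, where the $G_j$ are holomorphic. None of them carries angular momentum on the shock. Indeed, if a ring of light of circumference $2\pi b$ around a gyraton of duration $L$ meets no caustic up to a time $\tau$ behind it, then $|J_{\rm tot}|\le\frac14b^2\eta\,\e^{3\eta}$ with $\eta=\sqrt{L/\tau}$, and the constant $\frac14$ is optimal. If caustics are admitted, every symplectic scattering map occurs in the limit, together with any angular momentum.
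\end{abstract}

\noindent
PACS class 04.20.Jb, 04.30.-w, 04.30.Nk

\medskip\noindent
MSC class 83C15, 83C35, 83C10

\medskip\noindent
Keywords: Impulsive gravitational waves, gyratons, geodesic completeness, null dust.

\section{Introduction}

This work is concerned with short pulses in the Brinkmann family \cite{Bri}
\begin{equation}\label{metric}
\d s^2=\delta_{ij}\,\d x^i\,\d x^j-2\,\d u\,\d r+2\,a_i(u,x)\,\d u\,\d x^i+H(u,x)\,\d u^2\,,\qquad i,j=1,2\,.
\end{equation}
Bonnor \cite{Bon}, and later Frolov and collaborators \cite{FF,FIZ}, recognized that these metrics describe the field of a spinning source moving at the speed of light, a gyraton. Its angular momentum is measured by the circulation of the off-diagonal terms $a_i$. When these terms vanish, there is a standard way to shrink a pulse to a single null hypersurface. The profile of $H$ is taken to approach the Dirac $\delta$, the geodesics and Jacobi fields converge \cite{KS}, and one obtains the impulsive waves of Penrose \cite{Pen}.

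The situation is less clear for spinning sources. Yoshino, Zelnikov and Frolov \cite{YZF} combined an impulsive energy profile with a box-shaped angular momentum profile of fixed length. Podolsk\'y, Steinbauer and \v{S}varc \cite{PSS} extended these models and proved that the regularized geodesics are complete. The completeness theorem was carried over to arbitrary wave surfaces in \cite{SSS}, and the junction conditions for a step in the angular momentum density were derived in \cite{PSSS}. In all these results the angular momentum density stays bounded. A $\delta$-shaped density was set aside in \cite{PSS}, and also in \cite{Sho}, because it would put a $\delta'$ into the curvature. This is a plausibility argument. It leaves open how strongly the spin can be concentrated, whether a suitable choice of $H$ can compensate for it, and which spacetimes arise as limits of general pulses.

Here we answer these questions. After fixing the notation in section~\ref{sec:metric}, we prove in section~\ref{sec:focus} an \emph{asymptotically sharp inequality} between the angular momentum, the duration and the focal length of a gyraton (Theorem~\ref{thm:spin}). It holds for every $H$ allowed by the null energy condition. That spin produces caustics was observed for axially symmetric examples in \cite{FF,YZF}. In section~\ref{sec:compl} we prove \emph{completeness} under an $L^2$-condition which admits unbounded profiles and includes the box models of \cite{PSS,SSS}. The quadratic term which then appears in the junction conditions is an analogue of Kapitza's effective potential \cite[\S30]{LL}.

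Our main result is Theorem~\ref{thm:main} in section~\ref{sec:limit}. It shows that in vacuum the $L^2$-condition is \emph{necessary and sufficient} for a limit without caustics, and it \emph{lists all such limits}. In general they contain null dust. This kind of backreaction goes back to Burnett \cite{Bur}. Luk and Rodnianski \cite{LR} noted that it can be produced by concentration, and proved that every sufficiently regular null dust shell is locally a limit of vacuum spacetimes. They assume $L^2$-bounds, whereas we derive them from the absence of caustics, and we find that only a rigid class of real-analytic shells can be reached by \emph{pp}-waves. Finally, in section~\ref{sec:caustics} we show that the hypothesis on caustics cannot be dropped: without it \emph{every} symplectic map is the scattering map of an impulsive limit.

\section{The metric and its geodesics}
\label{sec:metric}

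We let $x$ range over a connected open set $D\subset\R^2$ lying outside the source, and write $\zeta=x^1+\iu x^2=\rho\,\e^{\iu\varphi}$. The main example is the exterior $\rho>R\geq0$ of a cylindrical source. All metric functions are smooth.

The only Ricci components of (\ref{metric}) are $R_{uu}$ and $R_{ui}$. Hence the null energy condition is equivalent to $R_{ui}=0$ and $R_{uu}\geq0$. The first equation says that $a_{2,1}-a_{1,2}$ depends on $u$ only, and this function is removed by a rigid rotation \cite{PSS}. We adopt this corotating gauge, in which the transverse 1-form $a=a_i\,\d x^i$ is \emph{closed}. Then
\begin{equation}\label{force}
R_{uu}=-\dv f\,,\qquad\hbox{where}\qquad f_i\equiv\tfrac12H_{,i}-a_{i,u}\,,
\end{equation}
and $f$ has no curl. Given a closed curve $c$ in $D$ we put
\begin{equation}\label{chi}
\chi(u)\equiv\frac1{2\pi}\oint_c a\,.
\end{equation}
If $c$ runs once counterclockwise around the source, the angular momentum density is ${\cal J}=-\frac14\chi$ \cite{PSS}. The Frolov--Fursaev gyraton has $a=\chi(u)\,\d\varphi$ and $H=-2\mu(u)\log\rho$.

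Along any geodesic $u$ is either constant or an affine parameter. In the second case, with a dot denoting $\d/\d u$, the curve $x(u)$ is an extremal of the Lagrangian ${\cal L}$, and $r$ follows by quadrature:
\begin{equation}\label{lag}
{\cal L}=\tfrac12|\dot x|^2+a_i\dot x^i+\tfrac12H\,,\qquad \dot r={\cal L}-\tfrac12E_0\,.
\end{equation}
Here the constant $E_0$ is the squared norm of the tangent vector. Since $a$ is closed, the equation of motion is $\ddot x=f(u,x)$.

We call the metric a \emph{pulse of duration} $L$ if $H=0$ and $a_{,u}=0$ for $u\notin(0,L)$. The values of $a$ in front of and behind the pulse are denoted by $a^-$ and $a^+$. They may differ, as they do at the edges of a box profile. The angular momentum contained in a pulse is $J_{\rm tot}=\int_0^L{\cal J}\,\d u$. We will use the integrated quantities
\begin{equation}\label{wdef}
h\equiv\int_0^uH\,\d u'\,,\qquad w\equiv\int_0^uf\,\d u'=\tfrac12\nabla h-a+a^-\,,\qquad F\equiv w_1-\iu w_2\,.
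\end{equation}
In vacuum $w$ has neither curl nor divergence, so that $F$ \emph{is holomorphic in} $\zeta$. Conversely, let $F(u,\zeta)$ be smooth, holomorphic in $\zeta$, zero for $u\le0$ and independent of $u$ for $u\ge L$. Then $H=0$, $a=a^--w$ is a vacuum pulse belonging to $F$. If $F$ is a polynomial in $\zeta$, we may instead take $a=0$ and $H=2\,{\rm Re}\int_0^\zeta F_{,u}\,\d\zeta'$. For $a=\chi(u)\,\d\varphi$ we have
\begin{equation}\label{Fgyr}
F=h_{,\zeta}+\iu\,\frac{\chi(u)-\chi(0)}{\zeta}\,.
\end{equation}
Both cases $\Sigma=0$ and $\Sigma\neq0$ distinguished in \cite{PSS} are contained in this description.

\section{Focusing and angular momentum}
\label{sec:focus}

Throughout this section we consider a single pulse with $R_{uu}\geq0$ in $D$. Nothing is assumed about the interior of the source.

\subsection{Parallel light rays}

By the \emph{ray} from $Z\in D$ we mean a null geodesic whose transverse position $X(u,Z)$ equals $Z$ for $u\leq0$. Its Jacobi matrix $Y\equiv\partial X/\partial Z$ satisfies
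\[
\ddot Y=(\nabla f)\,Y\,,\qquad Y(0)=I\,,\qquad \dot Y(0)=0\,,
\]
and behind the pulse it continues linearly, $Y(L+t)=Y(L)+t\,\dot Y(L)$. We say that the ray has \emph{focal length at least} $\tau$ if it stays in $D$ for $0\le u\le L$ and $\det Y\neq0$ for $0\leq u<L+\tau$. The matrix $B\equiv\dot YY^{-1}$ is then well defined. We write $|\cdot|$ for the operator norm and $\|\cdot\|$ for the norm in $L^2(0,L)$.

\begin{lemma}\label{lem:ray}
Along a ray of focal length at least $\tau$ we have, with $\eta=\sqrt{L/\tau}$ and $0\le u\le L$,
\begin{equation}\label{rayest}
|B(L)|\leq\frac1\tau\,,\qquad \|B\|\leq\frac{1+\eta}{\sqrt\tau}\,,\qquad |Y|\leq\e^{\eta}\,,\qquad |Y-I|\leq\eta(1+\eta)\,\e^\eta\,.
\end{equation}
\end{lemma}

\begin{proof}
As $\nabla f$ is symmetric, $Y^T\dot Y-\dot Y^TY$ is constant and thus zero, so $B$ is symmetric. Let its eigenvalues be $\frac12\theta\pm\sigma$ with $\sigma\geq0$. The trace of $\dot B+B^2=\nabla f$ is the Raychaudhuri equation
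\[
\dot\theta=-\tfrac12\theta^2-2\sigma^2-R_{uu}\,,\qquad\theta(0)=0\,.
\]
Hence $\theta$ is nonincreasing. Since $I+tB(L)$ is invertible for $0\le t<\tau$, both eigenvalues of $B(L)$ are at least $-1/\tau$. Their sum is nonpositive, so $|B(L)|\le1/\tau$, and $-2/\tau\leq\theta\leq0$ on $[0,L]$. Integrating the Raychaudhuri equation now gives $\|\sigma\|^2\leq1/\tau$. Moreover $\|\frac12\theta\|\leq\sqrt L/\tau=\eta/\sqrt\tau$, and the bound on $|B|=\frac12|\theta|+\sigma$ follows. The larger eigenvalue of $B$ is at most $\sigma$, whence $|Y|\leq\exp\int_0^L\sigma\,\d u\leq\e^\eta$. The last estimate follows from $|Y-I|\leq\int_0^L|B||Y|\,\d u$.
\end{proof}

\subsection{A bound on the angular momentum}

A spinning source makes a ring of rays circulate. A circulating ring must be sheared, and shear causes focusing. This leads to the following inequality.

\begin{theorem}\label{thm:spin}
Let $c$ be a smooth closed curve of length $2\pi b$ in $D$, and suppose that all rays from $c$ have focal length at least $\tau$. Then, with $\eta=\sqrt{L/\tau}$,
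\begin{equation}\label{L2bound}
\int_0^L\big(\chi(u)-\chi(0)\big)^2\,\d u\leq\frac{b^4}{\tau}\,\e^{6\eta}\,.
\end{equation}
In particular, if $c$ runs once around the source and $\chi(0)=0$, then
\begin{equation}\label{Jbound}
|J_{\rm tot}|\leq\tfrac14\,b^2\,\eta\,\e^{3\eta}\,.
\end{equation}
\end{theorem}

\begin{proof}
Parametrize $c$ by $s\in[0,2\pi]$ with $|c'|=b$, write $X(u,s)$ for $X(u,c(s))$, and consider the circulation
\[
\Gamma(u)\equiv\int_0^{2\pi}\dot X\cdot X_{,s}\,\d s\,.
\]
As in Kelvin's theorem, the term $\dot X\cdot\dot X_{,s}$ is a total derivative, so $\dot\Gamma$ is the integral of $f_i\,\d x^i$ over the curve $X(u,\cdot)$. This curve is homotopic to $c$ in $D$, the form $a_{,u}$ is closed, and $H$ is single-valued. Therefore
\[
\Gamma(u)=-2\pi\big(\chi(u)-\chi(0)\big)\,.
\]
On the other hand, let $\bar X(u)$ be the mean of $X(u,\cdot)$. Since $\dot X_{,s}=BX_{,s}$, integration by parts gives $\Gamma=-\int(X-\bar X)\cdot BX_{,s}\,\d s$. By Lemma~\ref{lem:ray} we have $|X_{,s}|\leq b\,\e^\eta$, and Wirtinger's inequality yields $\int|X-\bar X|^2\,\d s\leq2\pi b^2\e^{2\eta}$. Hence
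\[
\Gamma^2\leq2\pi b^4\,\e^{4\eta}\int_0^{2\pi}|B|^2\,\d s\,.
\]
Integrating over $u$ and using (\ref{rayest}) we find $\|\Gamma\|^2\leq4\pi^2b^4\e^{4\eta}(1+\eta)^2/\tau$. This implies (\ref{L2bound}), because $1+\eta\leq\e^\eta$. Finally $|J_{\rm tot}|\leq\frac14\sqrt L\,\|\chi\|$ gives (\ref{Jbound}).
\end{proof}

Thus, if $J_{\rm tot}\neq0$ is held fixed as $L\to0$, then some ray of every surrounding ring either leaves $D$ or meets a caustic at a time $u=O(L)$. \emph{No choice of $H$ obeying the null energy condition can prevent this.} We will see in subsection~\ref{sec:axi} that the constants in (\ref{L2bound}) and (\ref{Jbound}) are optimal as $\eta\to0$.

\section{Crossing the pulse and completeness}
\label{sec:compl}

The results of this section need neither the field equations nor flat wavefronts. We therefore replace $(D,\delta_{ij})$ by an arbitrary Riemannian manifold $N$ of any dimension, and we do not require $a$ to be closed. The geodesics are still given by (\ref{lag}), cf.~\cite{SSS}. We define $w\equiv\frac12\nabla h-a+a^-$ and identify vectors with 1-forms.

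Consider pulses of durations $L_n\to0$ such that, for every compact $K\subset N$ and every~$m$,
\begin{equation}\label{hyp}
\sup_n\Big(|a_n^-|_{C^m(K)}+|w_n(L_n)|_{C^m(K)}+\int_0^{L_n}|w_n(u)|^2_{C^m(K)}\,\d u\Big)<\infty\,.
\end{equation}
We put $P_n(u,x)\equiv\int_0^u|w_n(u',x)|^2\,\d u'$, and abbreviate $P_n(L_n,x)$ and $h_n(L_n,x)$ by $P_n(x)$ and $h_n(x)$.

\begin{proposition}\label{prop:cross}
Assume {\rm(\ref{hyp})}, and let the data $(x_0,v_0)=(x(0),\dot x(0))$ range over a compact subset of $TN$. For large $n$ all these geodesics cross the pulse, $\dot x-w_n$ is uniformly bounded along them, and in local coordinates
\begin{align}
x(u)&=x_0+O(\sqrt{L_n})\qquad(0\le u\le L_n)\,,\label{cross1}\\
\dot x(L_n)&=v_0+w_n(L_n,x_0)-\tfrac12\nabla P_n(x_0)+O(\sqrt{L_n})\,,\label{cross2}\\
r(L_n)-r(0)&=\tfrac12h_n\big(x(L_n)\big)-\tfrac12P_n(x_0)+O(\sqrt{L_n})\,.\label{cross3}
\end{align}
The first two estimates also hold for all derivatives with respect to $(x_0,v_0)$. The third is uniform for bounded $E_0$.
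\end{proposition}

\begin{proof}
We may work in one chart, and we drop the index $n$. Up to the total derivative of $\frac12h(u,x(u))$, the Lagrangian equals $\frac12|\dot x|^2+(a^--w)\cdot\dot x$. The momentum is $p=\dot x+a^--w$, and the Hamiltonian is
\[
\tfrac12|p-a^-+w|^2={\cal E}+\tfrac12|w|^2\,,\qquad{\cal E}\equiv\tfrac12|p-a^-|^2+(p-a^-)\cdot w\,.
\]
The term quadratic in $w$ is absorbed by passing to $q_i\equiv p_i+\frac12P_{,i}(u,x)$. Indeed, Hamilton's equations become
\begin{equation}\label{xq}
\dot x^i=\frac{\partial{\cal E}}{\partial p_i}\,,\qquad
\dot q_i=-\frac{\partial{\cal E}}{\partial x^i}+\tfrac12P_{,ij}\,\frac{\partial{\cal E}}{\partial p_j}\,,
\end{equation}
where $p_i=q_i-\frac12P_{,i}$ is substituted on the right. By (\ref{hyp}), $P(u,\cdot)$ is bounded in every $C^m(K)$, uniformly in $u$ and $n$, while ${\cal E}$ is affine in $w$. On a fixed compact neighborhood of the initial values $(x_0,v_0+a^-(x_0))$, the $C^m$-norm of the right-hand side of (\ref{xq}) is therefore at most $C(1+|w(u)|_{C^{m+1}(K)})$. By the Cauchy--Schwarz inequality, its integral over $[0,L]$ is $O(\sqrt L)$.

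It follows that for large $n$ no solution leaves this neighborhood before $u=L$. Gronwall's inequality, applied to the variational equations, then shows that the flow of (\ref{xq}) differs from the identity by $O(\sqrt L)$ in every $C^m$. This proves (\ref{cross1}), and together with $\dot x=q-\frac12\nabla P-a^-+w$ also (\ref{cross2}) and the bound on $\dot x-w$.

Finally, by (\ref{lag}) the derivative of $r-\frac12h$ along the geodesic is $\frac12(|p|^2-|w-a^-|^2-E_0)$. Here $p$ is bounded, and (\ref{hyp}), (\ref{cross1}) give $\int_0^L|w-a^-|^2(u,x(u))\,\d u=P(x_0)+O(\sqrt L)$. This is (\ref{cross3}).
\end{proof}

\begin{corollary}\label{cor:compl}
Let $N$ be complete. Let the $n$-th metric consist of a fixed number of consecutive pulses, lying in a fixed bounded $u$-interval and each satisfying {\rm(\ref{hyp})}, with $H=0$ and $a_{,u}=0$ elsewhere. Then for every compact set of data $(x,\dot x)$, prescribed at a fixed $u$ in front of this interval, all geodesics are complete for large $n$.
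\end{corollary}

\begin{proof}
Outside the pulses the only force is the magnetic one given by $\d a$, which preserves $|\dot x|$. As $N$ is complete, the solutions exist there for all times, and over bounded intervals they carry a compact set of data into a compact set independent of $n$. By Proposition~\ref{prop:cross} each pulse does the same. The component $r$ is obtained from (\ref{lag}).
\end{proof}

The geodesics with constant $u$ project to geodesics of $N$ and are complete as well. Note that Proposition~\ref{prop:cross} does not require $N$ to be complete, so it applies to every geodesic which reaches a pulse away from a singular source.

The regularized box models of \cite{PSS,SSS} consist of two pulses in which $w_n$ stays \emph{bounded}. They form a special case with $P_n\to0$, in which (\ref{cross1})--(\ref{cross3}) reduce to the junction conditions of \cite{PSSS}.

\section{Impulsive limits without caustics}
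\label{sec:limit}

We return to the metric (\ref{metric}) and consider \emph{vacuum} pulses over $D$ of durations $L_n\to0$, with $a^-$ independent of $n$. We call such a sequence \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] For every compact $K\subset D$ there is $\tau>0$ such that, for large $n$, all rays from $K$ have focal length at least $\tau$.
\item[(R2)] For one point $Z_0\in D$, the quantities $\|\dot X_n(\cdot,Z_0)\|$ and $|\dot X_n(L_n,Z_0)|$ are bounded.
\end{enumerate}
Condition (R1) necessarily holds whenever the rays and their Jacobi fields converge locally uniformly. It is also what is needed for the coordinates adapted to the rays to exist in a fixed neighborhood of the shock. Condition (R2) merely excludes violently accelerated coordinates, and we show below that it can always be arranged.

\begin{theorem}\label{thm:main}
\begin{enumerate}
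\item[\rm(i)] The sequence is regular if and only if for every compact $K\subset D$
\begin{equation}\label{crit}
\sup_n\Big(\int_0^{L_n}\max_K|F_n(u,\cdot)|^2\,\d u+\max_K|F_n(L_n,\cdot)|^2\Big)<\infty\,.
\end{equation}
\item[\rm(ii)] A regular sequence has a subsequence along which, locally uniformly with all derivatives,
\begin{equation}\label{limits}
F_n(L_n,\cdot)\to F^+\equiv w_1^+-\iu w_2^+\,,\qquad P_n\to P=\sum_j|G_j|^2\,,
\end{equation}
where $F^+$ and the $G_j$ are holomorphic on $D$ and the series converges locally uniformly. Along this subsequence the map $(x,\dot x)|_{u=0}\mapsto(x,\dot x)|_{u=L_n}$ converges, locally uniformly with all derivatives, to
\begin{equation}\label{kick}
(x,v)\mapsto\big(x,\,v+k(x)\big)\,,\qquad k\equiv w^+-\tfrac12\nabla P\,.
\end{equation}
In coordinates $(u,\tilde r,Z)$ adapted to the rays, the metrics converge locally uniformly near $u=0$ to the Penrose impulse
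\begin{equation}\label{rosen}
\d s^2=\big|(I+u_+\nabla k)\,\d Z\big|^2-2\,\d u\,\d\tilde r+2\,a_i^-(Z)\,\d u\,\d Z^i\,,\qquad u_+\equiv\max(u,0)\,.
\end{equation}
\item[\rm(iii)] Every pair $F^+$, $P$ of the form described in {\rm(ii)} arises from a regular sequence.
\end{enumerate}
\end{theorem}

The three parts are proved in the next two subsections.

\subsection{The criterion}

Suppose first that (\ref{crit}) holds. By Cauchy's estimates it implies (\ref{hyp}), and we apply Proposition~\ref{prop:cross} with $v_0=0$. On compact sets $Y_n\to I$ uniformly in $u\in[0,L_n]$, and $\dot Y_n(L_n)$ is bounded. This gives (R1). Condition (R2) holds because $\dot X_n-w_n$ is bounded.

Conversely, let the sequence be regular. We have to turn the estimates along individual rays into an estimate for the field itself. Given $K$, choose $\varepsilon>0$ and a connected finite union $U$ of open discs, with compact closure in $D$, which contains $Z_0$ and the closed $3\varepsilon$-neighborhood of $K$. We take $\tau$ from (R1) for the closure of $U$, let $n$ be large and suppress it, and denote by $C$ constants independent of $n$.

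\emph{First, the rays hardly move.} By Lemma~\ref{lem:ray}, the matrix $\partial\dot X/\partial Z=BY$ satisfies $\|BY\|\leq C$ and $|BY(L)|\leq C$ for all $Z\in U$. Each $Z\in U$ is joined to $Z_0$ by a path in $U$ of uniformly bounded length. Integrating along it, and using Minkowski's inequality and (R2), we obtain
\begin{equation}\label{step1}
\|\dot X(\cdot,Z)\|+|\dot X(L,Z)|\leq C\,,\qquad|X(u,Z)-Z|\leq C\sqrt L\quad(0\le u\le L)\,.
\end{equation}

\emph{Second, they define a velocity field on a fixed region.} Let $\mathbb D_s$ be the closed disc of radius $s$ about a given point of $K$. For large $n$ we have $|Y-I|\leq\frac12$ and $|X-Z|\leq\varepsilon$ on $[0,L]\times\mathbb D_{3\varepsilon}$. For $x\in\mathbb D_{2\varepsilon}$ the map $Z\mapsto x-X(u,Z)+Z$ is thus a contraction of $\mathbb D_{3\varepsilon}$, so that $X(u,Z)=x$ has exactly one solution there. The relation $v(u,X(u,Z))=\dot X(u,Z)$ then defines a smooth field $v$ on $[0,L]\times\mathbb D_{2\varepsilon}$, with $\nabla v=B$ and $v(0,\cdot)=0$. Since $|\det Y|\leq\frac94$, a change of variables in (\ref{rayest}) and (\ref{step1}) gives
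\begin{equation}\label{step2}
\int_0^L\!\!\int_{\mathbb D_{2\varepsilon}}\big(|v|^2+|\nabla v|^2\big)\,\d^2x\,\d u\leq C\,,\qquad|v(L,\cdot)|\leq C\,.
\end{equation}

\emph{Third, the velocity field controls $F$.} The equation of motion reads $v_{,u}+(\nabla v)\,v=f$. Integrating it at fixed $x$ we find
\[
w(u,x)=v(u,x)+\int_0^u\big((\nabla v)\,v\big)(u',x)\,\d u'\,.
\]
By (\ref{step2}) the last term is bounded in $L^1(\mathbb D_{2\varepsilon})$, uniformly in $u$. As $F$ is holomorphic, the mean value property yields
\[
\max_{\mathbb D_\varepsilon}|F(u,\cdot)|\leq\frac1{\pi\varepsilon^2}\int_{\mathbb D_{2\varepsilon}}|w(u,x)|\,\d^2x\leq C\Big(1+\int_{\mathbb D_{2\varepsilon}}|v(u,x)|^2\,\d^2x\Big)^{1/2}.
\]
We square this, use (\ref{step2}) once more, and cover $K$ by finitely many discs $\mathbb D_\varepsilon$. This proves (\ref{crit}), and hence part (i).

We can now see why (R2) is only a gauge condition. Assume (R1) alone and put $\xi(u)=X(u,Z_0)-Z_0$. Then (\ref{step1}) holds for $X-\xi$, and the contraction argument shows that $K+\xi(u)\subset D$ for $0\le u\le L$. In the comoving coordinates $\tilde x=x-\xi(u)$ the force $f(u,\tilde x+\xi)-\ddot\xi$ is therefore defined on any given compact subset of $D$ for large $n$. It is still free of curl and divergence, $Y$ is unchanged, and (R2) is trivial. All our arguments take place on compact sets, so the theorem applies in these coordinates.

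\subsection{The limits}

To prove (ii), consider the kernels
\[
{\cal K}_n(\zeta,\zeta')\equiv\int_0^{L_n}F_n(u,\zeta)\,\overline{F_n(u,\zeta')}\,\d u\,,\qquad{\cal K}_n(\zeta,\zeta)=P_n\,.
\]
They are positive semidefinite, holomorphic in $(\zeta,\bar\zeta')$, and locally bounded by (\ref{crit}). By Montel's theorem, along a subsequence both $F_n(L_n,\cdot)$ and ${\cal K}_n$ converge locally uniformly with all derivatives.

The limit ${\cal K}$ is positive semidefinite. By the Moore--Aronszajn theorem \cite{Aro} it is the reproducing kernel of a Hilbert space in which the functions ${\cal K}(\cdot,\zeta')$ span a dense subspace, and ${\cal K}(\zeta,\zeta')=\sum_jG_j(\zeta)\overline{G_j(\zeta')}$ for any orthonormal basis $\{G_j\}$. Since ${\cal K}$ is continuous, this space is separable and norm convergence implies locally uniform convergence. Hence the $G_j$ are holomorphic. The series for $P={\cal K}(\zeta,\zeta)$ converges locally uniformly by Dini's theorem. This gives (\ref{limits}), and (\ref{kick}) follows from Proposition~\ref{prop:cross}.

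The coordinates adapted to the rays are defined by $x=X(u,Z)$ and $r=\tilde r+A(u,Z)$, where $A=\int_0^u{\cal L}\,\d u'$ is the action along the ray. The first variation formula gives $A_{,Z}=Y^T(\dot X+a)-a^-(Z)$. Inserting this and $\dot A={\cal L}$ into (\ref{metric}), we obtain
\[
\d s^2=|Y\,\d Z|^2-2\,\d u\,\d\tilde r+2\,a_i^-(Z)\,\d u\,\d Z^i\,.
\]
During the pulse $Y_n\to I$ uniformly, behind it $Y_n$ is affine in $u$, and $\dot Y_n(L_n)\to\nabla k$. Thus $Y_n\to I+u_+\nabla k$ locally uniformly, which proves (\ref{rosen}).

To prove (iii), choose real functions $\psi_j\in C_c^\infty(0,1)$ which are orthonormal in $L^2(0,1)$, and a smooth monotone function $\vartheta$ with $\vartheta(s)=0$ for $s\leq0$ and $\vartheta(s)=1$ for $s\geq1$. We take the vacuum pulses belonging to
\begin{equation}\label{construct}
F_n(u,\zeta)=\vartheta(u/L_n)\,F^+(\zeta)+\frac1{\sqrt{L_n}}\sum_{j\leq n}\psi_j(u/L_n)\,G_j(\zeta)\,.
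\end{equation}
Then $F_n(L_n,\cdot)=F^+$ and $P_n=\sum_{j\leq n}|G_j|^2+O(\sqrt{L_n})\to P$ locally uniformly. By the mean value property, $\max_K|F_n|^2\leq C\int_{K'}|F_n|^2\,\d^2x$ for a compact neighborhood $K'\subset D$ of $K$. The integral in (\ref{crit}) is thus at most $C\int_{K'}P_n\,\d^2x$, which is bounded. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Null dust and the trace of the spin}

Suppose that in addition $h_n\to h$ locally uniformly with all derivatives. Then $a_n^+$ converges to some $a^+$, and (\ref{cross1})--(\ref{cross3}) become the junction conditions of the distributional metric (\ref{metric}) with
\begin{equation}\label{distr}
H=(h-P)\,\delta(u)\,,\qquad a=a^-+(a^+-a^-)\,\Theta(u)\,,
\end{equation}
where $\Theta$ is the Heaviside function. The term $-P$ is invisible in the distributional limit of the Brinkmann coefficients, and it is in general not harmonic. The limit (\ref{rosen}) has $R_{uu}=-\dv k\,\delta(u)=\frac12\triangle P\,\delta(u)$. It therefore carries null dust, $T_{uu}=\varrho\,\delta(u)$, with
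\begin{equation}\label{dust}
\varrho=\frac1{4\pi}\sum_j|G_j'|^2=\frac1{4\pi}\lim_{n\to\infty}\int_0^{L_n}|F_{n,\zeta}|^2\,\d u\,.
\end{equation}

\begin{corollary}
The dust densities of regular limits are exactly the functions $\frac1{4\pi}\sum_j|G_j'|^2$ with $G_j$ as in Theorem~{\rm\ref{thm:main}}. They are real-analytic, and either vanish identically or have isolated zeros. If $D=\{\rho>R\}$ and $a^-=0$, then every regular sequence has $J_{\rm tot}=O(\sqrt{L_n})$, and along a convergent subsequence
\begin{equation}\label{trace}
\frac1{2\pi}\int_0^{2\pi}\varrho\,\d\varphi\geq\frac{\kappa}{4\pi\rho^4}\,,\qquad\kappa\equiv\limsup_{n\to\infty}\int_0^{L_n}\chi_n^2\,\d u\,.
\end{equation}
\end{corollary}

\begin{proof}
The first statement follows from (ii) and (iii). Analyticity is inherited from ${\cal K}$, and a zero of $\varrho$ is a common zero of all $G_j'$. The bound on $J_{\rm tot}$ is (\ref{Jbound}). Finally, ${\rm Re}\oint F_n\,\d\zeta=\oint w_{n\,i}\,\d x^i=-2\pi\chi_n$, so the coefficient of $1/\zeta$ in the Laurent series of $F_n$ has imaginary part $\chi_n$. By Parseval's identity the mean of $|F_{n,\zeta}|^2$ over a circle is at least $\chi_n^2/\rho^4$, and (\ref{trace}) follows from (\ref{dust}).
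\end{proof}

In particular, a nonzero shell of compact support is never a regular limit of vacuum \emph{pp}-waves. Moreover, concentrated spin does not survive as angular momentum, but if $\kappa>0$ it \emph{survives as energy}.

\subsection{Axially symmetric pulses}
\label{sec:axi}

Consider the Frolov--Fursaev gyratons on $\rho>0$ with a constant $\mu$ and
\[
H_n=-\frac{2\mu}{L_n}\,\vartheta'(u/L_n)\log\rho\,,\qquad\chi_n=L_n^{-\alpha}\,\psi(u/L_n)\,,\qquad0\neq\psi\in C_c^\infty(0,1)\,.
\]
By (\ref{Fgyr}), $F_n=(-\mu\vartheta+\iu\chi_n)/\zeta$. For $\alpha<\frac12$ the limit is the Aichelburg--Sexl wave \cite{AS}. For $\alpha>\frac12$, which includes the $\delta$-profile $\alpha=1$, condition (R1) fails by (\ref{L2bound}), and it does so for any other admissible $H_n$ as well. The threshold is thus a ``square root of $\delta$''. For $\alpha=\frac12$ we obtain $P=\kappa/\rho^2$ with $\kappa=\int\psi^2$, that is
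\begin{equation}\label{FFlimit}
H=-\Big(2\mu\log\rho+\frac{\kappa}{\rho^2}\Big)\,\delta(u)\,,\qquad\varrho=\frac{\kappa}{4\pi\rho^4}\,,
\end{equation}
with equality in (\ref{trace}).

These pulses also show that Theorem~\ref{thm:spin} is sharp. Take $\alpha=\frac12$ and replace $\psi$ by $\sqrt\kappa\,\psi_n$, where now $\int\psi_n^2=1$ and $\int\psi_n\to1$. The limit is still (\ref{FFlimit}), for which the eigenvalues of $\nabla k$ are $\mu/\rho^2-3\kappa/\rho^4$ and $\kappa/\rho^4-\mu/\rho^2$. If $\mu=2\kappa/b^2$, both equal $-\kappa/b^4$ on the circle $\rho=b$. So for any $\tau<b^4/\kappa$ the rays from this circle have focal length at least $\tau$ for large $n$. The ratio of the two sides tends to $\kappa\tau/b^4$ in (\ref{L2bound}), and to the square root of this number in (\ref{Jbound}). Both can be made arbitrarily close to~$1$.

\section{Impulsive limits with caustics}
\label{sec:caustics}

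One may ask whether the preceding restrictions follow already from convergence of the geodesics \emph{outside} the pulse. They do not. For a pulse with $a^\pm=0$ let $S:(x,\dot x)|_{u=0}\mapsto(x,\dot x)|_{u=L}$ be its scattering map. It is symplectic, and this turns out to be the only constraint.

\begin{theorem}\label{thm:univ}
Let $\Psi$ be a symplectic diffeomorphism of $\R^4$.
\begin{enumerate}
\item[\rm(i)] There are vacuum pulses over $D=\C$, with $a=0$, with $H$ polynomial in $x$ and with $L_n\to0$, such that $S_n\to\Psi$ locally uniformly with all derivatives.
\item[\rm(ii)] For every $J\in\R$ there are vacuum pulses with a spinning source on a part of the axis $\rho=0$, with $J_{\rm tot}=J$ and $L_n\to0$, such that $S_n\to\Psi$ in the same sense on $\{x\neq0\}$.
\end{enumerate}
\end{theorem}

We use a theorem of Turaev \cite{Tur}: \emph{every symplectic diffeomorphism of $\R^{2d}$ can be approximated in the $C^\infty$-topology, on any compact set, by compositions of maps}
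\begin{equation}\label{henon}
(x,v)\mapsto\big(v+c,\,-x+\nabla V(v)\big)\,,\qquad V\ \hbox{\emph{a polynomial}},\quad c\in\R^d\,.
\end{equation}
Small-time controllability results in a similar spirit, for other families of potentials, are given in \cite{KPS}. Our task is to produce the maps (\ref{henon}) from harmonic potentials alone.

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Let ${\cal S}_t$ be the set of smooth maps of $\R^4$ which can be approximated, in every $C^m$-norm on every compact set, by scattering maps of pulses as in (i) of duration at most $t$. It is closed under such limits, and concatenation of pulses gives ${\cal S}_t\circ{\cal S}_s\subset{\cal S}_{t+s}$. Hence ${\cal S}\equiv\bigcap_{t>0}{\cal S}_t$ is closed under limits and compositions. We introduce the drifts and kicks
\[
{\sf T}_t(x,v)=(x+tv,\,v)\,,\qquad{\sf K}_V(x,v)=(x,\,v-\nabla V(x))\,.
\]
Clearly ${\sf T}_t\in{\cal S}_t$. The pulses (\ref{construct}) show that ${\sf K}_V\in{\cal S}$ if $V$ is a harmonic polynomial (take $F^+=-2V_{,\zeta}$ and $P=0$), and also if $V=c|x|^2$ with $c\geq0$ (take $F^+=0$ and $G_1=\sqrt{2c}\,\zeta$).

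\emph{Quadratic kicks.} The map $M={\sf K}_{|x|^2/2t}\circ{\sf T}_t$ acts on each pair $(x^i,v^i)$ by a matrix of trace $1$ and determinant $1$, so that $M^6={\rm id}$. Consequently ${\sf K}_{-|x|^2/2t}={\sf T}_t\circ M^5\in{\cal S}_{7t}$. Composing with a converging lens and letting $t\to0$, we obtain ${\sf K}_{-c|x|^2}\in{\cal S}$ for all $c>0$. Any quadratic form is harmonic up to a multiple of $|x|^2$, so all quadratic kicks lie in ${\cal S}$.

\emph{Linear maps.} A drift ${\sf T}_t$ between two diagonal quadratic kicks acts on the two pairs $(x^i,v^i)$ by two arbitrary unimodular matrices with upper right entry $t$. Every unimodular matrix $Q$ with $Q_{12}\neq0$ is a product of two such matrices. Indeed, if
\[
Q'=\begin{pmatrix}t(1+Q_{11})/Q_{12}&t\\-1/t&0\end{pmatrix},\qquad\hbox{then}\qquad(QQ'^{-1})_{12}=t\,.
\]
As $t$ is arbitrary and ${\cal S}$ is closed, $SL(2,\R)\times SL(2,\R)\subset{\cal S}$.

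\emph{Polynomial kicks.} Conjugating ${\sf K}_V$ with $(x^2,v^2)\mapsto(\lambda x^2,v^2/\lambda)$ replaces $V$ by $V(x^1,\lambda x^2)$. For $V=c\,{\rm Re}\,\zeta^m$ and $\lambda\to0$ this gives the kick with potential $c\,(x^1)^m$, for any real $c$. By rotating the pulses we obtain the $m$-th power of any linear form. These powers span all homogeneous polynomials of degree $m$, so ${\sf K}_V\in{\cal S}$ for every polynomial $V$.

The map $(x,v)\mapsto(v,-x)$ and its inverse lie in ${\cal S}$, and they conjugate the linear kicks into translations of $x$. Thus all maps (\ref{henon}) lie in ${\cal S}$, and Turaev's theorem yields $\Psi\in{\cal S}$. A diagonal argument now gives (i).

For (ii), fix $t>0$ and $\chi\in C_c^\infty(0,t)$ with $-\frac14\int\chi\,\d u=J$. Let $S_\chi$ be the scattering map of the pulse $a=\chi\,\d\varphi$, $H=0$ of duration $t$, and let $\Lambda(x,v)=(\lambda x,v/\lambda)$. In the variables $y=x/\lambda$, $z=\lambda\dot x$ the motion in this pulse is given by
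\[
\dot y=z/\lambda^2\,,\qquad\dot z=-\dot\chi\,\nabla\varphi(y)\,.
\]
Since $\chi(t)=\chi(0)$, it follows that $\Lambda^{-1}S_\chi\Lambda\to{\rm id}$ as $\lambda\to\infty$, locally uniformly with all derivatives on $\{y\neq0\}$. Given a compact subset of $\{x\neq0\}$ and an accuracy, we first choose $\lambda$ large. We then place pulses from (i) of duration at most $t$ before and after the spinning one, approximating $\Lambda$ and $\Psi\Lambda^{-1}$ sufficiently well. The resulting pulse has $J_{\rm tot}=J$, duration at most $3t$, and a scattering map close to $\Psi$. A diagonal argument with $t\to0$ completes the proof.
\end{proof}

For example, $\Psi$ may be the kick produced by a shell of negative energy, or it may displace the test particles by a finite distance. By Theorem~\ref{thm:main} no regular sequence has either effect.

\section{Conclusions}

We have studied the impulsive limits of the vacuum metrics (\ref{metric}) for arbitrary profiles. The decisive quantity is the holomorphic function $F$ defined in (\ref{wdef}), whose residue encodes the energy and the angular momentum density of the source. In a frame adapted to one ray, a sequence of pulses is uniformly free of caustics exactly when it satisfies the $L^2$-bound (\ref{crit}). The geodesics then cross the wave, and the limits are the impulses (\ref{rosen}) with the dust densities (\ref{dust}). All of these occur. The box models considered previously belong to the special case $P=0$.

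The exclusion of a $\delta$-shaped angular momentum profile, proposed on physical grounds in \cite{PSS}, thus becomes a theorem, with the sharp quantitative form (\ref{Jbound}). Bounded densities are, however, not the limit of what is possible. The spin may concentrate up to a square root of $\delta$, and at this threshold it is converted into null dust with $\varrho\propto\rho^{-4}$. Once caustics are allowed, Theorem~\ref{thm:univ} shows that the scattering of test particles and the angular momentum can be prescribed freely and independently.

As in \cite{PSS,SSS}, our completeness statement holds for large $n$ depending on the initial data. It is valid for any complete wave surface and in any dimension. The necessity of (\ref{crit}) and the classification, on the other hand, have been proved only in four dimensions and for a vanishing cosmological constant.

\end{document}
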